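\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The generalized $\tan 2\Theta$ Theorem]
{A short proof of the generalized $\tan 2\Theta$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
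Let $\bB$ be a bounded self-adjoint $2\times2$ operator matrix on
$\fH_0\oplus\fH_1$ whose diagonal entries satisfy
$\sup\spec(A_0)\le\lambda\le\inf\spec(A_1)$. Kostrykin, Makarov, and
Motovilov showed that a canonical invariant subspace of $\bB$ is the graph of
a contraction, also when the two spectra touch and $\lambda$ is an eigenvalue
of $\bB$. We give a short proof of their theorem. The graph representation,
the condition for strict contractivity, and the sharp Davis--Kahan
$\tan2\Theta$ bound all follow by differentiating one quadratic form along
the orbits of $e^{t(\bB-\lambda)}$. The only tool is the spectral theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a bounded self-adjoint operator $\bA=A_0\oplus A_1$ on a Hilbert
space $\fH=\fH_0\oplus\fH_1$ is subjected to a bounded self-adjoint
perturbation $\bV$ with vanishing diagonal entries, so that
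\begin{equation}\label{B}
\bB=\bA+\bV=\begin{pmatrix}A_0&V\\ V^\ast&A_1\end{pmatrix}.
\end{equation}
One looks for an invariant subspace of $\bB$ that is close to $\fH_0$.

If the spectrum of $A_0$ lies to the left of that of $A_1$ at a distance
$d>0$, the answer is the $\tan2\Theta$ Theorem of Davis and Kahan \cite{DK}.
It says that the spectral subspace of $\bB$ for the lower part of its
spectrum is the graph of an operator $X\colon\fH_0\to\fH_1$ with
\begin{equation}\label{DK}
\|X\|\le\tan\left(\frac12\arctan\frac{2\|V\|}{d}\right)<1.
\end{equation}
Adamyan and Langer \cite{AL} found the graph representation independently.
Adamyan, Langer, and Tretter \cite{ALT} allowed the two spectra to meet at a
point $\lambda$, under conditions which prevent $\lambda$ from being an
eigenvalue of $\bB$.

In \cite[Theorem 2.4]{KMM} Kostrykin, Makarov, and Motovilov removed these
conditions. Assuming only that
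\begin{equation}\label{order}
\sup\spec(A_0)\le\lambda\le\inf\spec(A_1),
\end{equation}
they proved that
\begin{equation}\label{Q}
\fQ=\Ran\EE_\bB((-\infty,\lambda))\oplus
\big(\Ker(A_0-\lambda)\cap\Ker V^\ast\big)
\end{equation}
is the graph of a contraction $X$. They also showed that $X$ is strict if
$A_0-\lambda$ or $A_1-\lambda$ is injective, and recovered \eqref{DK}. Their
proof first represents $\fQ$ as the graph of a possibly unbounded operator,
estimates the eigenvalues of its absolute value, and then passes to the limit
along finite-dimensional truncations.

The shortest later proofs known to us, which also cover unbounded operators,
use the polar decomposition of $J(\bB-\lambda)$, where $J=(-I)\oplus I$.
Motovilov and Selin \cite{MS} proved a theorem that transfers accretivity
from an operator to its polar factor, and used it to locate the spectrum of
the direct rotation between the two subspaces. For $d>0$, Grubi\v{s}i\'c,
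Kostrykin, Makarov, and Veseli\'c \cite{GKMV} obtained the bound from the
fact that the polar factor of a sectorial operator is sectorial. Together
with Schmitz \cite[Section 3]{GKMSV} they deduced the graph representation
for $d=0$ by splitting off $\Ker(\bB-\lambda)$, opening a gap, and taking a
strong limit of spectral projections. In this approach one estimates the
difference of two projections and then obtains $X$ from the geometry of a
pair of subspaces.

Our purpose is to give a direct proof of the whole of
\cite[Theorem 2.4]{KMM} (see Theorem \ref{main} below). The idea is as
follows. Let $\lambda=0$, and let $x(t)\oplus y(t)$ be an orbit of
$e^{t\bB}$ that starts in $\fQ$. Then $y(t)\to0$ as $t\to+\infty$. The
function
\begin{equation*}
k^2\|x(t)\|^2-\|y(t)\|^2
\end{equation*}
is nonincreasing for $k=1$. If $0$ is the midpoint of a gap of length $d$, it
is also nonincreasing when $k$ is the bound in \eqref{DK}. In either case it
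must be nonnegative at $t=0$, and this is the required estimate. We use no
polar decomposition, no approximation of $\bB$, and no theory of pairs of
subspaces, and an eigenvalue at $\lambda$ needs no separate treatment.

Monotonicity of an indefinite form along orbits is a classical device. It is
Lyapunov's method as it appears in inertia theory \cite{OS}, \cite{Cain},
\cite[Chapter I]{DalKr}, and it is the cone condition in the theory of
inertial manifolds \cite[Section 2.7]{Zelik}. The passage from a semidefinite
subspace to the graph of a contraction is standard for spaces with an
indefinite metric \cite{AI}; see \cite{LT} and \cite{Pyatkov} for related
results on non-self-adjoint operators. What we add is the observation that
this device, with the weight $k$, proves the entire theorem including the
sharp constant. We have not found this derivation in the literature.

The proof is contained in Section \ref{sec:upper}. For completeness, Sections
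\ref{sec:lower} and \ref{sec:unique} supply the lower bound on $\|X\|$ and
the characterization of $X$ among the solutions to the Riccati equation, both
due to \cite{KMM}. The Appendix serves only to restate the estimates in terms
of projections.

As for notation, $\EE_\bB$ is the spectral measure of $\bB$, and $P$ and $Q$
are the orthogonal projections onto $\fH_0$ and $\fQ$. The graph of a bounded
operator $Y\colon\fH_0\to\fH_1$ is $\cG(Y)=\{f\oplus Yf\mid f\in\fH_0\}$.

\section{Upper Bound}\label{sec:upper}

We work in the following setting, in which separability is not required.

\begin{hypothesis}\label{hyp}
Let $\fH_0$ and $\fH_1$ be nonzero Hilbert spaces, $A_0$ and $A_1$ bounded
self-adjoint operators on them, and $V\colon\fH_1\to\fH_0$ a bounded
operator. Let $\lambda\in\R$ satisfy \eqref{order}, and define $\bB$ and
$\fQ$ by \eqref{B} and \eqref{Q}.
\end{hypothesis}

Applying $\bB-\lambda$ to vectors from $\fH_0$ and from $\fH_1$ shows that
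\begin{align*}
\fN_0&:=\Ker(A_0-\lambda)\cap\Ker V^\ast=\fH_0\cap\Ker(\bB-\lambda),\\
\fN_1&:=\Ker(A_1-\lambda)\cap\Ker V=\fH_1\cap\Ker(\bB-\lambda).
\end{align*}
In particular, $\fQ$ is a closed $\bB$-invariant subspace,
$\fN_0\subset\fQ$, and $\fN_1\perp\fQ$.

\begin{theorem}[{\cite[Theorem 2.4]{KMM}}]\label{main}
Under Hypothesis \ref{hyp} the following statements hold.

\emph{(i)} There is an operator $X\colon\fH_0\to\fH_1$ with $\|X\|\le1$ and
$\fQ=\cG(X)$. It satisfies $\fN_0\subset\Ker X$ and
$\fN_1\subset\Ker X^\ast$.

\emph{(ii)} If $A_0-\lambda$ or $A_1-\lambda$ is injective, then
$\|Xf\|<\|f\|$ for every $f\ne0$.

\emph{(iii)} If $d=\dist(\spec(A_0),\spec(A_1))>0$, then $X$ satisfies
\eqref{DK}.
\end{theorem}

\begin{proof}
Subtracting $\lambda$ from $A_0$ and $A_1$, we take $\lambda=0$. For
$z\in\fQ$ and $k\ge0$ put
\begin{equation*}
e^{t\bB}z=x(t)\oplus y(t),\qquad
\varphi_k(t)=k^2\|x(t)\|^2-\|y(t)\|^2,\qquad t\ge0.
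\end{equation*}
Since $x'=A_0x+Vy$ and $y'=V^\ast x+A_1y$, we have
\begin{equation}\label{key}
\tfrac12\varphi_k'=k^2(x,A_0x)-(y,A_1y)-(1-k^2)\Re(x,Vy).
\end{equation}
By the spectral theorem, $e^{t\bB}$ tends strongly to zero on
$\Ran\EE_\bB((-\infty,0))$ as $t\to+\infty$, and it is the identity on
$\fN_0\subset\fH_0$. Hence $y(t)\to0$. As $\varphi_k\ge-\|y\|^2$, it follows
that
\begin{equation}\label{sign}
\varphi_k'\le0\ \text{ on }[0,\infty)\quad\Longrightarrow\quad
\varphi_k\ge0\ \text{ on }[0,\infty).
\end{equation}

(i) For $k=1$ the last term in \eqref{key} vanishes, and $\varphi_1'\le0$
because $A_0\le0\le A_1$. Thus $\varphi_1(0)\ge0$, that is,
$\|(I-P)z\|\le\|Pz\|$ for all $z\in\fQ$. So $\fQ$ is the graph of a
contraction $X$ defined on $P\fQ$. This domain is closed, since $X$ is
bounded and has a closed graph.

Let $f\in\fH_0$ be orthogonal to $P\fQ$. Then $f\perp\fQ$, so
$f\in\Ran\EE_\bB([0,\infty))$. But $(f,\bB f)=(f,A_0f)\le0$, which forces
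$\bB f=0$. Hence $f\in\fN_0\subset\fQ$, and so $f=0$. This proves
$P\fQ=\fH_0$. Finally, $\fN_0\subset\fH_0\cap\fQ=\Ker X$ and
$\fN_1\subset\fH_1\cap\fQ^\perp=\Ker X^\ast$.

(ii) Suppose that $\|Xf\|=\|f\|$, and take $z=f\oplus Xf$. The function
$\varphi_1$ is nonincreasing, nonnegative, and zero at $t=0$, so it vanishes
identically. Now \eqref{key} at $t=0$ reads $(f,A_0f)=(Xf,A_1Xf)$. The left
side is nonpositive and the right side is nonnegative, so both are zero, and
$A_0f=0$, $A_1Xf=0$. If $A_0$ or $A_1$ is injective, then
$\|f\|=\|Xf\|=0$.

(iii) The subspace \eqref{Q} increases with $\lambda$. By (i) it is a graph
over all of $\fH_0$ for every $\lambda$ satisfying \eqref{order}, and two
such graphs coincide if one contains the other. Thus $X$ is the same for all
these $\lambda$, and we may assume that $\lambda=0$ is the midpoint of the
gap: $A_0\le-d/2$ and $A_1\ge d/2$. Let
$k=\tan\big(\frac12\arctan(2\|V\|/d)\big)\in[0,1)$. The double angle formula
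gives $(1-k^2)\|V\|=kd$, so by \eqref{key}
\begin{equation*}
\tfrac12\varphi_k'\le-\frac d2\,k^2\|x\|^2-\frac d2\,\|y\|^2+kd\,\|x\|\,\|y\|
=-\frac d2\big(k\|x\|-\|y\|\big)^2\le0.
\end{equation*}
For $z=f\oplus Xf$, \eqref{sign} yields $\varphi_k(0)\ge0$, that is,
$\|Xf\|\le k\|f\|$.
\end{proof}

\begin{remark}
The argument for $P\fQ=\fH_0$ is the variational one used in the proof of
\cite[Theorem 2.2]{KMM}. That $X$ does not depend on $\lambda$ was noted in
\cite[Remark 2.8]{KMM}, where it is derived from a uniqueness theorem for the
Riccati equation.
\end{remark}

\begin{remark}\label{kernel}
The splitting
\begin{equation}\label{split}
\Ker(\bB-\lambda)=\fN_0\oplus\fN_1
\end{equation}
from \cite[Theorem 2.2]{KMM} was not needed above, but it also follows from
\eqref{key}, which is valid for every $z\in\fH$. Indeed, let $\lambda=0$ and
$z=x\oplus y\in\Ker\bB$. The orbit of $z$ is constant, so $\varphi_1'=0$, and
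as in (ii) we get $A_0x=0$ and $A_1y=0$. Then $\bB z=0$ reduces to $Vy=0$ and
$V^\ast x=0$.
\end{remark}

\begin{remark}\label{riccati}
Let $Y\colon\fH_0\to\fH_1$ be bounded. From
\begin{equation*}
\bB(f\oplus Yf)=(A_0+VY)f\oplus(V^\ast+A_1Y)f
\end{equation*}
one sees that $\cG(Y)$ is $\bB$-invariant precisely when $Y$ solves the
Riccati equation
\begin{equation}\label{Ric}
A_1Y-YA_0-YVY+V^\ast=0.
\end{equation}
In that case the isomorphism $f\mapsto f\oplus Yf$ makes $A_0+VY$ similar to
$\bB|_{\cG(Y)}$. In particular, $X$ solves \eqref{Ric}, and
$\spec(A_0+VX)\subset(-\infty,\lambda]$.
\end{remark}

Combining Theorem \ref{main} with Lemma \ref{two} in the Appendix gives the
version for projections.

\begin{theorem}[{\cite[Theorem 2.7]{KMM}}]\label{proj}
Under Hypothesis \ref{hyp} one has $\|P-Q\|\le\sqrt2/2$. If $A_0-\lambda$ or
$A_1-\lambda$ is injective, then neither of the numbers $\pm\sqrt2/2$ is an
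eigenvalue of $P-Q$. If $d>0$, then
\begin{equation*}
\|P-Q\|\le\sin\left(\frac12\arctan\frac{2\|V\|}{d}\right)<\frac{\sqrt2}{2}.
\end{equation*}
\end{theorem}

\section{Lower Bound}\label{sec:lower}

The other half of the two-sided estimate of \cite{KMM} already has a short
proof there. We include that argument to keep the note self-contained. Put
\begin{equation*}
\delta=\max\{\inf\spec(\bA)-\inf\spec(\bB),\
\sup\spec(\bB)-\sup\spec(\bA)\}.
\end{equation*}

\begin{theorem}[{\cite[Theorem 3.1]{KMM}}]\label{lower}
Under Hypothesis \ref{hyp} one has $0\le\delta\le\|V\|\,\|X\|\le\|V\|$.
Consequently, if $V\ne0$, then
\begin{equation*}
\|X\|\ge\frac{\delta}{\|V\|}\qquad\text{and}\qquad
\|P-Q\|\ge\frac{\delta}{\sqrt{\delta^2+\|V\|^2}}.
\end{equation*}
\end{theorem}

\begin{proof}
Since $A_0$ is a compression of $\bB$, we have
$\inf\spec(\bB)\le\inf\spec(A_0)=\inf\spec(\bA)$, and so $\delta\ge0$.

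By Remark \ref{riccati}, $\bB|_\fQ$ is similar to $A_0+VX$. In the same way,
the part of $\bB$ in $\fQ^\perp=\{(-X^\ast g)\oplus g\mid g\in\fH_1\}$ is
similar to $A_1-V^\ast X^\ast$. Therefore
\begin{equation*}
\spec(\bB)=\spec(A_0+VX)\cup\spec(A_1-V^\ast X^\ast).
\end{equation*}
As $A_0$ and $A_1$ are self-adjoint, the Neumann series shows that every
point of this set lies within distance $\|V\|\,\|X\|$ of $\spec(\bA)$. Hence
$\delta\le\|V\|\,\|X\|$. The bound on $\|P-Q\|$ follows from Lemma \ref{two}.
\end{proof}

\section{Riccati Equation: Uniqueness}\label{sec:unique}

By Theorem \ref{main} and Remark \ref{riccati}, the operator $Y=X$ solves
\eqref{Ric} and satisfies
\begin{equation}\label{extra}
\fN_0\subset\Ker Y,\qquad\spec(A_0+VY)\subset(-\infty,\lambda].
\end{equation}
These two properties determine it.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{KMM}}]\label{unique}
Under Hypothesis \ref{hyp}, every bounded solution $Y$ to \eqref{Ric} that
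satisfies \eqref{extra} is equal to $X$.
\end{theorem}

\begin{proof}
By Remark \ref{riccati}, the closed subspace $\cG(Y)$ is invariant under
$\bB$, hence reduces $\bB$, and the spectrum of $\bB|_{\cG(Y)}$ lies in
$(-\infty,\lambda]$. So every $z\in\cG(Y)$ has the form
\begin{equation*}
z=\EE_\bB((-\infty,\lambda))z+\EE_\bB(\{\lambda\})z,
\end{equation*}
with both terms in $\cG(Y)$. The first term belongs to $\fQ$. Write the
second as $f\oplus Yf$. By \eqref{split} we have $f\in\fN_0$, so $Yf=0$, and
the second term belongs to $\fQ$ as well. Thus $\cG(Y)\subset\fQ=\cG(X)$,
which means that $Y=X$.
\end{proof}

\appendix

\section{Two Subspaces}\label{sec:two}

The following well-known computation relates an operator to the projection
onto its graph.

\begin{lemma}\label{two}
Let $X\colon\fH_0\to\fH_1$ be bounded, and let $P$ and $Q$ be the orthogonal
projections onto $\fH_0$ and $\cG(X)$. Then
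\begin{equation*}
\|P-Q\|=\frac{\|X\|}{\sqrt{1+\|X\|^2}}.
\end{equation*}
If $\sqrt2/2$ or $-\sqrt2/2$ is an eigenvalue of $P-Q$, then $\|Xf\|=\|f\|$
for some $f\ne0$.
\end{lemma}

\begin{proof}
Define $T\colon\fH_0\to\fH$ by $Tf=f\oplus Xf$. Then $T^\ast T=I+X^\ast X$
and $Q=T(T^\ast T)^{-1}T^\ast$, so the diagonal entries of $Q$ are
$(I+X^\ast X)^{-1}$ and $X(I+X^\ast X)^{-1}X^\ast$. With $h(s)=s/(1+s)$ we
obtain
\begin{equation*}
(P-Q)^2=P(I-Q)P+(I-P)Q(I-P)=h(X^\ast X)\oplus h(XX^\ast).
\end{equation*}
Since $h$ is increasing, this gives the formula for the norm. If $1/2$ is an
eigenvalue of $(P-Q)^2$, then $1$ is an eigenvalue of $X^\ast X$ or of
$XX^\ast$, and hence of both. Any corresponding eigenvector $f$ of $X^\ast X$
satisfies $\|Xf\|=\|f\|$.
\end{proof}

\end{document}
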